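\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\DeclareMathOperator{\ex}{ex}

\title{Well-balanced orientations with upper bounds on the out-degrees: degree thresholds and optimal inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orsch and Szigeti proved that it is NP-complete to decide whether a graph has a well-balanced, or a best-balanced, orientation respecting given upper bounds on the out-degrees. We show that both problems are NP-complete for planar graphs of maximum degree 4, and for planar graphs of maximum degree 5 when all bounds equal 2. None of these numbers can be lowered unless $\mathrm{P}=\mathrm{NP}$. We further show that it is NP-hard to distinguish $n$-vertex graphs having a well-balanced orientation of maximum out-degree 2 from those in which one fixed vertex has out-degree $\Omega(n)$ in every well-balanced orientation. For simple graphs, this is optimal up to a constant factor.
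\end{abstract}

\section{Introduction}

This article determines the maximum degree at which finding well-balanced orientations with bounded out-degrees becomes hard, and how well the bounds can be approximated. The notation is explained in Section \ref{prel}.
\medskip

By a theorem of Robbins \cite{r39}, the graphs that can be oriented to be strongly connected are the 2-edge-connected ones. Nash-Williams \cite{nw60} extended this to local connectivities. An orientation $\vec G$ of a graph $G$ is {\it well-balanced} if $\lambda_{\vec G}(u,v)\geq\lfloor\lambda_G(u,v)/2\rfloor$ for all distinct $u,v\in V(G)$. It is {\it best-balanced} if, moreover, the in-degree and the out-degree of each vertex differ by at most one.

\begin{Theorem}[\cite{nw60}]\label{nw}
A best-balanced orientation exists for every graph.
\end{Theorem}

In particular, $2k$-edge-connected graphs have $k$-arc-connected orientations. For this global requirement, degree constraints can be handled by the work of Frank \cite{frank}, see also \cite{book}.

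\begin{Theorem}[\cite{frank}]\label{frank}
Given a graph $G$, a positive integer $k$ and a lower and an upper bound for the out-degree of each vertex, one can decide in polynomial time whether some $k$-arc-connected orientation of $G$ respects these bounds.
\end{Theorem}

The local requirement behaves differently. Bern\'ath, Iwata, Kir\'aly, Kir\'aly and Szigeti \cite{bikks} proved that the corresponding problems for well-balanced and best-balanced orientations are NP-complete. Bern\'ath and Joret \cite{bj} proved the same for well-balanced orientations in which the directions of some edges are prescribed. As pointed out in \cite{clr}, it follows that the version with arbitrary costs on the arcs cannot be approximated. The following two problems, the second of which was posed by Frank, only involve upper bounds on the out-degrees.
\medskip

\noindent{\bf Upper-bounded well-balanced orientation (UBWBO):}
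\smallskip

\noindent Input: A graph $G$ and bounds $\ell:V(G)\to\mathbb Z_{\geq0}$.

\noindent Question: Does some well-balanced orientation of $G$ give every vertex $v$ out-degree at most $\ell(v)$?
\medskip

\noindent{\bf Upper-bounded best-balanced orientation (UBBBO):}
\smallskip

\noindent Input: A graph $G$ and bounds $\ell:V(G)\to\mathbb Z_{\geq0}$.

\noindent Question: Does some best-balanced orientation of $G$ give every vertex $v$ out-degree at most $\ell(v)$?
\medskip

Their complexity was settled by H\"orsch and Szigeti.

\begin{Theorem}[\cite{hs}]\label{hs}
UBWBO and UBBBO are NP-complete.
\end{Theorem}

H\"orsch \cite{h} later showed that UBWBO remains hard when nontrivial bounds are only placed on vertices of degree 3. In the instances of \cite{hs} and \cite{h}, the maximum degree, the local edge-connectivities and the number of nontrivial bounds are all unbounded. Hardness for connectivity requirements of value 2 is known for a different problem, Steiner rooted orientation, by a result of B\'erczi, H\"orsch, Imolay and Schwarcz \cite{bhis}.
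\medskip

Our first result gives the exact threshold for Theorem \ref{hs}, in terms of both the maximum degree and the largest local edge-connectivity.

\begin{Theorem}\label{degree}
UBWBO and UBBBO are NP-complete for simple planar graphs of maximum degree 4. They can be solved in polynomial time for graphs $G$ with $\lambda_G(u,v)\leq3$ for all distinct $u,v\in V(G)$, and hence for graphs of maximum degree at most 3.
\end{Theorem}

The second one settles the case in which all vertices have the same bound.

\begin{Theorem}\label{constant}
Let $k$ and $\Delta$ be nonnegative integers and restrict UBWBO and UBBBO to graphs of maximum degree at most $\Delta$ and to $\ell\equiv k$. If $k\geq2$ and $\Delta\geq2k+1$, both problems are NP-complete, even for simple planar graphs. Otherwise, both can be solved in polynomial time.
\end{Theorem}

One may still hope to find a well-balanced orientation that exceeds the bounds only moderately. Let $\mu(G)$ be the smallest possible maximum out-degree of a well-balanced orientation of $G$. The analogous parameter for $k$-arc-connected orientations can be computed by Theorem \ref{frank}. In contrast, we prove the following.

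\begin{Theorem}\label{gap}
There is a constant $c>0$ with the following property. Given a simple graph $G$ on $n$ vertices and a vertex $a$ such that all other vertices have degree at most 4, it is NP-hard to distinguish between the cases
\begin{itemize}
\item[(i)] $\mu(G)\leq2$,
\item[(ii)] $d^+_{\vec G}(a)\geq2+cn$ for every well-balanced orientation $\vec G$ of $G$.
\end{itemize}
\end{Theorem}

Thus UBWBO is hard when the only nontrivial bound is $\ell(a)=2$, and it stays hard when this bound may be exceeded by a linear amount. Further, it is NP-hard to approximate $\mu(G)$ within a factor of $cn/2$. This is optimal up to the constant, as $1\leq\mu(G)<n$ for every simple graph with an edge. For planar graphs, we obtain almost the same factor.

\begin{Theorem}\label{planargap}
Let $0<\varepsilon<\frac12$. Given a simple planar graph $G$ on $n$ vertices, it is NP-hard to distinguish between $\mu(G)\leq n^{\varepsilon}$ and $\mu(G)\geq n^{1-\varepsilon}$.
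\end{Theorem}

Section \ref{prel} contains the definitions, the polynomial case and the problems we reduce from. In Section \ref{redu}, we derive all four hardness results from one construction. Its starting point is the orientation problem with AND and OR vertices from the constraint logic of Hearn and Demaine \cite{hd}. From \cite{hs}, we take the general plan of describing the intended solutions by a mixed graph and of enforcing them by a degree count. A cylindrical grid was already used in \cite{h} to replace a vertex of large degree. The main new ingredient is a system of short cycles, each of which has to contain a vertex whose in-degree exceeds its out-degree.

\section{Preliminaries}\label{prel}

We fix the terminology in Section \ref{defin} and collect the auxiliary results in Section \ref{aux}.

\subsection{Definitions}\label{defin}

Graphs and digraphs have no loops, but may have parallel edges or arcs. A {\it mixed graph} may contain both edges and arcs. Its {\it underlying graph} is obtained by forgetting all directions, and degrees and planarity refer to this graph.

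For a graph $G$ and $X\subseteq V(G)$, the numbers of edges with exactly one end and with both ends in $X$ are $d_G(X)$ and $i_G(X)$. For a digraph or mixed graph $D$, the numbers of arcs leaving and entering $X$ are $d_D^+(X)$ and $d_D^-(X)$. We write $v$ for $\{v\}$ and omit subscripts that are clear from the context. The {\it excess} of $X$ is $\ex_D(X)=d_D^+(X)-d_D^-(X)$. Note that $\ex_D(X)=\sum_{v\in X}\ex_D(v)$ and $\ex_D(V(D))=0$.

For distinct vertices $u$ and $v$ of a graph $G$ or a digraph $D$, we let $\lambda_G(u,v)$ and $\lambda_D(u,v)$ be the minimum of $d_G(X)$ and of $d_D^+(X)$, respectively, over all sets $X$ containing $u$ but not $v$. So $k$ arc-disjoint directed $uv$-paths show that $\lambda_D(u,v)\geq k$, and $\lambda_D(u,w)\geq\min\{\lambda_D(u,v),\lambda_D(v,w)\}$ for distinct $u,v,w$. A digraph is {\it $\ell$-bounded} if every vertex $v$ has out-degree at most $\ell(v)$.
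\medskip

A {\it constraint graph} is a nonempty graph $H$ each of whose vertices is of one of the following two types.
\begin{itemize}
\item An {\it OR vertex} has degree 2 or 3. It has one {\it constraint}, the set of its incident edges.
\item An {\it AND vertex} has three incident edges $e_0,e_1,e_2$, of which $e_0$ is designated as its {\it main edge}. It has the two constraints $\{e_0,e_1\}$ and $\{e_0,e_2\}$.
\end{itemize}
An orientation of $H$ {\it satisfies} a vertex $v$ if each constraint of $v$ contains an edge oriented towards $v$. We denote by $\tau(H)$ the minimum number of unsatisfied vertices over all orientations of $H$.

\subsection{Preliminary results}\label{aux}

The first observation will be used to make our graphs simple and our bounds uniform. {\it Attaching a triangle} at $v$ means adding two new vertices and the three edges of a triangle on them and $v$.

\begin{Proposition}\label{subdiv}
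Let $G'$ be obtained from a 2-edge-connected graph $G$ by subdividing edges and attaching triangles. Then the well-balanced orientations of $G'$ are exactly the digraphs obtained from those of $G$ by subdividing the corresponding arcs and orienting the triangles cyclically. The same holds for best-balanced orientations.
\end{Proposition}

\begin{proof}
Both graphs are 2-edge-connected, so their well-balanced orientations are strongly connected. In such an orientation of $G'$, each vertex of degree 2 has one entering and one leaving arc. The operations in the statement preserve strong connectivity, the excess of each old vertex and the local connectivities between old vertices. For a pair containing a new vertex, only one directed path is required.
\end{proof}

Next, we give the algorithmic part of Theorem \ref{degree}.

\begin{Proposition}\label{poly}
UBWBO and UBBBO can be solved in polynomial time for graphs $G$ with $\lambda_G(u,v)\leq3$ for all distinct $u,v\in V(G)$.
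\end{Proposition}

\begin{proof}
An orientation of such a graph is well-balanced if and only if it is strongly connected on each component of the graph obtained by deleting all bridges. We decide, more generally, whether there is such an orientation in which the out-degree of each vertex $v$ lies in a given interval $[\ell_1(v),\ell_2(v)]$ of integers. This covers both problems. We may suppose that $G$ is connected and that no interval is empty.

If $G$ has no bridge, we apply Theorem \ref{frank}. Otherwise, choose a bridge $uv$ such that the component $B$ of $G-uv$ containing $u$ has no bridge. Let $J$ be the set of all $j\in\{0,1\}$ for which the bounds on $V(B)$ can be met by a strongly connected orientation of $B$ when $uv$ contributes $j$ to the out-degree of $v$ and $1-j$ to that of $u$. We compute $J$ by Theorem \ref{frank}. If $J=\emptyset$, the answer is no. Otherwise, deleting $B$ and giving $v$ the interval $[\ell_1(v)-\max J,\ell_2(v)-\min J]$ yields a smaller equivalent instance.
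\end{proof}

We need two results on formulas in conjunctive normal form, in which the literals of a clause belong to distinct variables. The first one can be found in Dahlhaus, Johnson, Papadimitriou, Seymour and Yannakakis \cite{djpsy}. The second one is a consequence of the PCP theorem, see Feige \cite[Proposition 2.1.2]{feige}.

\begin{Theorem}\label{psat}
Satisfiability is NP-complete for formulas with a planar variable-clause incidence graph in which each clause has two or three literals and each variable occurs in at most three clauses.
\end{Theorem}

\begin{Theorem}\label{gsat}
There is a constant $\delta>0$ such that, for formulas in which each clause has three literals and each variable occurs in five clauses, it is NP-hard to distinguish satisfiable formulas from those in which every assignment leaves at least a $\delta$-fraction of the clauses unsatisfied.
\end{Theorem}

We translate these results to constraint graphs. Part (a) below is essentially due to Hearn and Demaine \cite{hd}.

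\begin{Proposition}\label{cg}
\begin{itemize}
\item[(a)] It is NP-hard to decide whether a planar constraint graph $H$ has $\tau(H)=0$.
\item[(b)] There is a constant $\gamma>0$ such that it is NP-hard to distinguish constraint graphs $H$ with $\tau(H)=0$ from those with $\tau(H)\geq\gamma|V(H)|$.
\end{itemize}
\end{Proposition}

\begin{proof}
Take a formula with $m$ clauses as in Theorem \ref{psat} or \ref{gsat}. While some variable occurs with only one sign, delete the clauses containing it. This does not change the minimum number of unsatisfied clauses. If no clause remains, we output a triangle of OR vertices.

Otherwise, let $H$ contain an OR vertex for each clause. For each remaining variable $x$, take a rooted binary tree whose leaves are the clauses containing $x$ and one whose leaves are the clauses containing $\bar x$. Here inner vertices are new and have two children, and a tree may consist of a single leaf. Link the two roots by an edge $e_x$ and call the resulting tree $T_x$. Each inner vertex is an AND vertex whose main edge is the edge to its parent, or $e_x$ if it is a root. We have $|V(H)|\leq4m$. If $x$ occurs at most three times, then $T_x$ is an edge or a star. So $H$ is planar for formulas as in Theorem \ref{psat}.

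Given a satisfying assignment, orient each $e_x$ towards the tree of the true literal, this tree away from its root, and the other tree towards its root. This satisfies all vertices of $H$.

Conversely, take an orientation with $\tau(H)$ unsatisfied vertices and, for each $x$, make true the literal to whose tree $e_x$ points. Suppose that an edge of $T_x$ points to a clause and that all inner vertices of $T_x$ are satisfied. Going up from this clause, we see that all edges up to and including $e_x$ point towards it, so the clause is true. Hence each false clause is an unsatisfied vertex or a leaf of a tree $T_x$ with an unsatisfied inner vertex. So at most $5\tau(H)$ clauses are false. This proves (a), and (b) with $\gamma=\delta/20$.
\end{proof}

\section{The reduction}\label{redu}

In Section \ref{constr}, we turn a constraint graph into a mixed graph, called a network, which contains some auxiliary vertices of large degree. Its intended orientations are described in Section \ref{canon}, and the auxiliary vertices are replaced by grids in Section \ref{hubs}. Sections \ref{forward} and \ref{backward} contain the two directions of the reduction. We construct planar networks in Section \ref{planar} and deduce the theorems in Section \ref{conc}.

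\subsection{The construction}\label{constr}

Let $H$ be a constraint graph. For every $v\in V(H)$, we create a digraph $D^v$, the {\it gadget} of $v$. It contains a {\it source} $p$, a {\it terminal} for each constraint of $v$, and a {\it window} $W(v,e)$ for each edge $e$ incident to $v$. The windows are pairwise disjoint paths of the underlying graph. Different gadgets are disjoint, although we use the same names for their vertices. See Figure \ref{fig}.

If $v$ is an OR vertex with edges $e_1,\ldots,e_d$, then $D^v$ consists of the two directed paths
\[p\,x_1y_1\,t\qquad\text{and}\qquad p\,x_2y_2\ldots x_dy_d\,t.\]
Its terminal is $t$, and $W(v,e_i)=x_iy_i$. The {\it cycle of the constraint} of $v$ is the cycle formed by these two paths.

If $v$ is an AND vertex with main edge $e_0$ and further edges $e_1,e_2$, then $D^v$ consists of the directed paths
\[p\,q\,x_1y_1\,t_1,\qquad p\,x_2y_2\,t_2,\qquad q\,s,\qquad s\,x_0\,t_1,\qquad s\,y_0\,t_2.\]
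We set $W(v,e_0)=x_0sy_0$ and $W(v,e_i)=x_iy_i$ for $i=1,2$. The constraint $\{e_0,e_1\}$ has the terminal $t_1$ and the cycle $qx_1y_1t_1x_0sq$. The constraint $\{e_0,e_2\}$ has the terminal $t_2$ and the cycle $px_2y_2t_2y_0sqp$.

In both cases, the cycle of a constraint contains exactly one terminal, and it meets only windows of edges belonging to that constraint.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
 v/.style={circle,draw,inner sep=0pt,minimum size=5mm,font=\small},
 t/.style={rectangle,draw,inner sep=0pt,minimum size=5mm,font=\small},
 w/.style={->,line width=1.6pt}]
\begin{scope}
\node[v] (p) at (-90:1.8) {$p$};
\node[t] (t) at (90:1.8) {$t$};
\node[v] (x1) at (210:1.8) {$x_1$};
\node[v] (y1) at (150:1.8) {$y_1$};
\node[v] (x2) at (-54:1.8) {$x_2$};
\node[v] (y2) at (-18:1.8) {$y_2$};
\node[v] (x3) at (18:1.8) {$x_3$};
\node[v] (y3) at (54:1.8) {$y_3$};
\foreach \u/\z in {p/x1,y1/t,p/x2,y2/x3,y3/t} \draw[->] (\u)--(\z);
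\foreach \u/\z in {x1/y1,x2/y2,x3/y3} \draw[w] (\u)--(\z);
\end{scope}
\begin{scope}[xshift=5.8cm]
\node[v] (s) at (90:1.8) {$s$};
\node[v] (y0) at (57:1.8) {$y_0$};
\node[t] (t2) at (24:1.8) {$t_2$};
\node[v] (y2) at (-8:1.8) {$y_2$};
\node[v] (x2) at (-41:1.8) {$x_2$};
\node[v] (p) at (-74:1.8) {$p$};
\node[v] (q) at (-106:1.8) {$q$};
\node[v] (x1) at (-139:1.8) {$x_1$};
\node[v] (y1) at (-172:1.8) {$y_1$};
\node[t] (t1) at (156:1.8) {$t_1$};
\node[v] (x0) at (123:1.8) {$x_0$};
\foreach \u/\z in {p/q,q/x1,y1/t1,p/x2,y2/t2,q/s,x0/t1,y0/t2} \draw[->] (\u)--(\z);
\foreach \u/\z in {x1/y1,x2/y2,s/x0,s/y0} \draw[w] (\u)--(\z);
\end{scope}
\end{tikzpicture}
\caption{The gadgets of an OR vertex of degree 3 and of an AND vertex. Terminals are drawn as squares and windows in bold.}\label{fig}
\end{figure}

For every $e=uv\in E(H)$, we link one end of $W(u,e)$ to one end of $W(v,e)$ by an undirected edge, the {\it switch} of $e$. We also add a new terminal $t_e$ and an arc to $t_e$ from each of the two remaining ends. The two windows, the switch and these two arcs form the {\it cycle of $e$}. Let $K$ be the set of all vertices created so far.

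We now add a set $S$ of at least two new vertices, called {\it hubs}. Each source receives one arc from a hub, and each terminal sends two parallel arcs to a hub. Arcs between hubs may be added as well.

Finally, an OR vertex $v$ of degree 2 may be given a {\it width} $\beta(v)\in\mathbb Z_{\geq0}$. If $h$ and $h'$ are the hubs adjacent to its source $p$ and its terminal $t$, this means that we add $\beta(v)$ new copies of each of the arcs $hp$, $pt$ and $th'$. All other vertices have width 0. Positive widths are only needed for Theorem \ref{planargap}.

Any mixed graph $N$ obtained in this way is a {\it network over $H$}. In a gadget of width $\beta$, the source has degree $2\beta+3$ and each terminal has degree $2\beta+4$. The terminals $t_e$ have degree 4, and all other vertices of $K$ have degree 3. We set
\[\eta=\ex_N(K).\]
This is twice the number of terminals minus the number of sources. So $\eta$ is positive and does not depend on the widths.

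\subsection{Canonical orientations}\label{canon}

For an orientation $O$ of $H$, we obtain the {\it canonical orientation} $N(O)$ from $N$ as follows. If $e$ is oriented from $u$ to $v$, we orient its switch from $W(u,e)$ to $W(v,e)$. If, in addition, $v$ is an AND vertex with main edge $e$, then the head of the switch is $x_0$ or $y_0$, and we reverse the arc from $s$ to this head.

In $N(O)$, all terminals have excess 0. Each edge of $H$ gives rise to one vertex of excess $-1$, namely $s$ if an arc was reversed and the head of the switch otherwise. All other vertices of $K$ have excess 1. If $\kappa$ is the number of nonterminal vertices in $K$, we hence have
\begin{equation}\label{eta}
\eta=\kappa-2|E(H)|.
\end{equation}

A vertex $w\in K$ is {\it linked} if $N(O)$ contains $\lfloor d(w)/2\rfloor$ arc-disjoint directed paths from $S$ to $w$, and also $\lfloor d(w)/2\rfloor$ arc-disjoint directed paths from $w$ to $S$.

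\begin{Lemma}\label{linked}
In $N(O)$, every vertex of $K$ can be reached from $S$ and can reach $S$. Moreover, every vertex of $K$ is linked, except possibly for terminals in gadgets of vertices not satisfied by $O$.
\end{Lemma}

\begin{proof}
Inside a gadget, every vertex can reach a terminal, and the source can reach every vertex except the tail of a reversed arc. Such a tail is the head of a switch, so it is neither the tail of a switch nor adjacent to a terminal $t_e$. Hence, if $e$ is oriented from $u$ to $v$, there is a directed path $P_e$ that starts at a hub, passes through $D^u$ and ends with the switch of $e$. Likewise, $t_e$ can be reached from $S$ by two arc-disjoint paths, one through $D^u$ and one through $D^v$. Each terminal $t$ sends $d(t)/2$ arcs to a hub. This proves the first statement and shows that the vertices of degree 3 and the terminals $t_e$ are linked. The source of a gadget of width $\beta>0$ receives $\beta+1$ arcs from a hub and has $\beta+2$ arc-disjoint paths to a hub through the terminal, so it is linked as well.

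It remains to find $d(t)/2$ arc-disjoint paths from $S$ to a terminal $t$ of $D^v$, where $v$ is satisfied.

Suppose that $v$ is an OR vertex and let $e$ be oriented towards $v$. Then $P_e$ ends on one of the two paths defining $D^v$, and we extend it along this path to $t$. A second path goes from a hub to $p$ and follows the other defining path. The arcs added for the width provide $\beta(v)$ more paths.

Now suppose that $v$ is an AND vertex and $t=t_i$. If $e_0$ is oriented towards $v$, then, thanks to the reversed arc, $P_{e_0}$ can be extended to $t_i$ inside $\{x_0,s,y_0,t_i\}$. The second path goes from a hub to $p$ and continues with $pqx_1y_1t_1$ or $px_2y_2t_2$. Otherwise, no arc of $D^v$ is reversed and $e_i$ is oriented towards $v$. We extend $P_{e_i}$ along $x_iy_it_i$. The second path goes from a hub to $p$ and continues with $pqsx_0t_1$ or $pqsy_0t_2$.
\end{proof}

For an integer $L\geq2$, we say that $N$ is an {\it $L$-network} if all vertices of $K$ have degree at most $2L$ and $\lambda_{N(O)}(h,h')\geq L$ for all distinct hubs $h,h'$ and all orientations $O$ of $H$. In an $L$-network, every hub has degree at least $2L$.

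\subsection{Replacing the hubs}\label{hubs}

Let $h$ be a hub of an $L$-network $N$ and let $g_1,\ldots,g_d$ be its incident arcs. If $N$ is planar, we list them in their cyclic order around $h$ in a fixed embedding. We replace $h$ by $L$ disjoint directed cycles $R_j=h_{1,j}\ldots h_{d,j}h_{1,j}$ for $j=1,\ldots,L$, called {\it rings}. For each $i$, we make $h_{i,1}$ the new end of $g_i$ and add the path $h_{i,1}\ldots h_{i,L}$, oriented so that it forms a directed path with $g_i$. This directed path is a {\it spoke}. It is {\it inward} if $g_i$ entered $h$ and {\it outward} otherwise. We call the result an {\it open cylinder}.

If $\ex_N(h)=0$, we can pair the inward spokes with the outward spokes by repeatedly choosing two spokes of opposite directions that are cyclically consecutive among the unpaired ones. For each pair, we add an arc from the last vertex of the inward spoke to the first vertex of the outward spoke. These arcs can be drawn inside $R_L$ without crossings. We call the result a {\it closed cylinder}.

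We use these operations in two ways.
\begin{itemize}
\item If $L=2$, the {\it open expansion} of $N$ is obtained by replacing all hubs by open cylinders.
\item If all hubs other than a given hub $a$ have excess 0, the {\it closed expansion} of $N$ is obtained by keeping $a$ and replacing all other hubs by closed cylinders.
\end{itemize}
Until the end of Section \ref{backward}, $G$ denotes the underlying graph of one of these expansions. For the open expansion, all references to $a$ are to be ignored. If $N$ is planar, so is $G$. The vertices on $R_L$ in an open cylinder have degree 3 and all other ring vertices have degree 4. Thus $3\leq d_G(w)\leq2L$ for all $w\neq a$.

Applying the same replacements to $N(O)$ yields an orientation $G(O)$ of $G$, in which every vertex other than $a$ has excess $-1$, $0$ or $1$.

\subsection{From the constraint graph to a well-balanced orientation}\label{forward}

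We first show that the cylinders preserve the connectivity we need.

\begin{Lemma}\label{conn}
Let $O$ be an orientation of $H$ and let $u,w$ be distinct vertices of $G$, each of which is linked or lies outside $K$. Then
\[\lambda_{G(O)}(u,w)\geq\min\{\lfloor d_G(u)/2\rfloor,\lfloor d_G(w)/2\rfloor\}.\]
\end{Lemma}

\begin{proof}
Let $r$ be the right-hand side and note that $r\leq L$. Let $X\subseteq V(G)$ contain $u$ but not $w$. We have to find $r$ arcs of $G(O)$ leaving $X$. A ring is {\it split} if it meets both $X$ and $V(G)-X$. Each split ring contains an arc leaving $X$, so we may suppose that every cylinder has a ring that is not split. We call such a ring an {\it anchor} of the corresponding hub, and we let $\{a\}$ be the anchor of $a$.

Suppose that one anchor has been chosen for each hub. Let $X^*$ consist of $X\cap K$ and the hubs whose chosen anchor lies in $X$. Each arc of $N(O)$ extends along the spokes to a directed path of $G(O)$ with the same ends, except that a hub is replaced by a vertex of its chosen anchor. These paths are arc-disjoint, so
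\begin{equation}\label{proj}
d^+_{G(O)}(X)\geq d^+_{N(O)}(X^*).
\end{equation}

First suppose that there are anchors both inside and outside $X$. As there are at least two hubs, we can choose the anchors so that $X^*$ contains some hubs but not all of them. Then \eqref{proj} gives $d^+_{G(O)}(X)\geq L\geq r$.

We may hence suppose that all anchors are on the same side. Let $z$ be the one of $u$ and $w$ that is on the other side. If $z\in K$, then $z$ is linked and $X^*$ separates it from $S$, so \eqref{proj} gives $d^+_{G(O)}(X)\geq\lfloor d_G(z)/2\rfloor\geq r$. Otherwise, $z$ lies on a split ring $R$ and $r\leq2$. We are done if $d_G(z)=3$ or if another ring is split. So suppose that $d_G(z)=4$ and that all rings except $R$ are anchors. It suffices to find a directed walk from $z$ to an anchor and one from an anchor to $z$, neither using an arc of $R$. Indeed, one of them then contains a second arc leaving $X$.

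We follow the spoke through $z$ forwards. The next vertex lies on another ring, except in the following two cases.
\begin{itemize}
\item The spoke is inward and $R=R_L$. As $d_G(z)=4$, the cylinder is closed. We continue to the paired outward spoke and follow it to $R_{L-1}$.
\item The spoke is outward and $R=R_1$. We then leave the cylinder by an arc of $N(O)$. By Lemma \ref{linked}, we can continue in $N(O)$ until we first arrive at a hub. In $G(O)$, this leads to $a$ or onto an inward spoke. Such a spoke meets $L\geq2$ rings, one of which is an anchor.
\end{itemize}
The walk from an anchor to $z$ is found in the same way by going backwards.
\end{proof}

As $\lambda_G(u,w)\leq\min\{d_G(u),d_G(w)\}$, Lemmas \ref{linked} and \ref{conn} give the first direction of the reduction.

\begin{Corollary}\label{yes}
If $O$ satisfies all vertices of $H$, then $G(O)$ is well-balanced.
\end{Corollary}

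\subsection{From a well-balanced orientation to the constraint graph}\label{backward}

Lemma \ref{conn} also provides the edge-connectivities of $G$ that we need, whether or not $\tau(H)=0$.

\begin{Lemma}\label{forced}
The graph $G$ is 2-edge-connected, and every well-balanced orientation $\vec G$ of $G$ has the following properties:
\begin{itemize}
\item[(a)] $|\ex_{\vec G}(w)|\leq1$ for every vertex $w\neq a$,
\item[(b)] $d^-_{\vec G}(X)\geq d_G(t)/2$ for every $X\subseteq K$ and every terminal $t\in X$.
\end{itemize}
\end{Lemma}

\begin{proof}
For the closed expansion, let $b=a$. For the open expansion, let $b$ be any ring vertex of degree 4. Then $b\notin K$ and $d_G(b)\geq2L$. Let $w\neq b$. If $w$ lies in a gadget $D^v$, choose $O$ so that all edges incident to $v$ point to $v$. Otherwise, choose $O$ arbitrarily. By Lemmas \ref{linked} and \ref{conn}, every cut separating $w$ from $b$ contains at least $\lfloor d_G(w)/2\rfloor$ arcs of $G(O)$ in each direction. Hence $\lambda_G(w,b)\geq2\lfloor d_G(w)/2\rfloor\geq2$.

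It follows that $G$ is 2-edge-connected and that both $\lambda_{\vec G}(w,b)$ and $\lambda_{\vec G}(b,w)$ are at least $\lfloor d_G(w)/2\rfloor$. This gives (b), and (a) for $w\neq b$. For the open expansion, a second choice of $b$ gives (a) for the remaining vertex.
\end{proof}

The next lemma is the key step. It shows that every unsatisfied vertex reduces the net number of arcs that can leave $K$.

\begin{Lemma}\label{count}
Every well-balanced orientation $\vec G$ of $G$ satisfies $\ex_{\vec G}(K)\leq\eta-2\tau(H)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{forced}(a) and parity, the terminals have excess 0 and the other $\kappa$ vertices of $K$ have excess $1$ or $-1$. Call a vertex of $K$ {\it heavy} if its excess is $-1$. By \eqref{eta}, it suffices to find $|E(H)|+\tau(H)$ heavy vertices.

\begin{Claim}\label{heavy}
The cycle of each constraint and the cycle of each edge of $H$ contain a heavy vertex.
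\end{Claim}

\begin{proof}
Let $X$ be the vertex set of the cycle and $t$ its unique terminal, and write $d_G(t)=2\beta+4$. Suppose that $X$ contains no heavy vertex. If $\beta=0$, then $t$ has in-degree 2 and all other vertices of $X$ have in-degree 1. If $\beta>0$, then $X$ is the vertex set of a gadget of width $\beta$. In this case, $t$ has in-degree $\beta+2$, the source has in-degree $\beta+1$ and all other vertices of $X$ have in-degree 1. In both cases $i_G(X)\geq|X|+\beta$, so
\[d^-_{\vec G}(X)=\sum_{w\in X}d^-_{\vec G}(w)-i_G(X)\leq(|X|+2\beta+1)-(|X|+\beta)=\beta+1.\]
As $d_G(t)/2=\beta+2$, this contradicts Lemma \ref{forced}(b).
\end{proof}

By Claim \ref{heavy}, we can select a heavy vertex in $W(u,e)$ or $W(v,e)$ for every $e=uv\in E(H)$. As the windows are disjoint, we select $|E(H)|$ distinct vertices. Orient each edge of $H$ towards the end whose window contains its selected vertex.

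Let $v$ be a vertex that this orientation does not satisfy, and take a constraint of $v$ none of whose edges points to $v$. The cycle of this constraint lies in $D^v$ and meets only windows of these edges, so it contains no selected vertex. By Claim \ref{heavy}, $D^v$ contains a heavy vertex that was not selected. As there are at least $\tau(H)$ such vertices $v$ and their gadgets are disjoint, the lemma follows.
\end{proof}

\begin{Corollary}\label{no}
For the closed expansion, every well-balanced orientation $\vec G$ of $G$ satisfies $d^+_{\vec G}(a)\geq d_N^+(a)+\tau(H)$.
\end{Corollary}

\begin{proof}
All ring vertices have degree 4, so they have excess 0 by Lemma \ref{forced}(a). By Lemma \ref{count}, we obtain $\ex_{\vec G}(a)=-\ex_{\vec G}(K)\geq-\eta+2\tau(H)=\ex_N(a)+2\tau(H)$. The statement follows because $a$ has the same degree in $G$ and $N$.
\end{proof}

\subsection{Planar networks}\label{planar}

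Let $H_0$ be a constraint graph embedded in the plane. We obtain $H_1$ by subdividing each edge by four OR vertices, called {\it gates}. At the old vertices, the new edges take over the roles of the old ones.

We have $\tau(H_1)=0$ if and only if $\tau(H_0)=0$. To see this, consider the subdivision of a single edge $uv$ by an OR vertex $o$. An arc $uv$ can be replaced by the directed path $uov$. Conversely, if $o$ is satisfied, then one of its edges, say $uo$, points to $o$, and orienting $uv$ towards $v$ makes no satisfied vertex unsatisfied.

\begin{Lemma}\label{planar2}
A planar 2-network $N_1$ over $H_1$ with all widths equal to 0 can be constructed in polynomial time.
\end{Lemma}

\begin{proof}
The underlying graph of each gadget is a cycle with at most one chord, and the windows are disjoint subpaths of this cycle, see Figure \ref{fig}. We draw $D^v$ in a small disc around $v$ with this cycle on the boundary. As $v$ has degree at most 3, after a reflection if necessary, the windows appear in the same cyclic order as the edges at $v$. For each edge $e$, we pair the ends of its two windows so that the switch and the path through $t_e$ run side by side along $e$.

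Sources and terminals do not belong to windows, so each of them borders one of the regions corresponding to the faces of $H_0$. We place a hub $h_f$ in each face $f$ and attach every source and terminal to the hub of the region it borders. This can be done without crossings. Since $H_0$ contains a cycle, there are at least two hubs.

The source and the terminal of a gate lie on opposite sides of the subdivided edge, and a reflection exchanges these sides. We say that the gate {\it leads} from the face at its source to the face at its terminal. On each edge of $H_0$, we let two gates lead in each direction. If $v$ leads from $f$ to $g\neq f$, then every canonical orientation contains a directed $h_fh_g$-path through $D^v$. Hence there are two arc-disjoint paths in each direction between the hubs of adjacent faces. As the dual graph of $H_0$ is connected, we obtain a 2-network.
\end{proof}

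For a closed expansion, the excess of all hubs has to be moved to a single one. This is the purpose of the widths. Let $F$ be the number of arcs of $N_1$ incident to hubs. Note that $F=\Theta(|V(H_1)|)$.

\begin{Lemma}\label{planarL}
Let $L=2F+2$ and let $H$ consist of $M\geq1$ disjoint copies of $H_1$. In time polynomial in $F$ and $M$, one can construct a planar $L$-network $N$ over $H$ with $O(MF^2)$ edges and arcs and a hub $a$ such that $d_N^+(a)=L$ and all other hubs have excess 0.
\end{Lemma}

\begin{proof}
We start from $N_1$. Increasing by one the width of a gate leading from $f$ to $g$ adds 1 to the excess of $h_f$ and subtracts 1 from that of $h_g$. It preserves planarity, as the new arc from the source to the terminal can be drawn inside the gadget.

First give every gate width $F$. This changes the excess of no hub. Let $f_0$ be the outer face of $H_0$. For each other face $f$, let $\xi_f=\ex_{N_1}(h_f)$ and choose a path from $f$ to $f_0$ in the dual graph. On each edge of $H_0$ crossed by this path, increase the width of one gate by $|\xi_f|$. We take a gate leading in the direction of the path if $\xi_f<0$ and one leading in the opposite direction otherwise. Afterwards, all hubs except $h_{f_0}$ have excess 0. Hence $h_{f_0}$ has excess $-\eta_1$, where $\eta_1\leq F$ is the value of $\eta$ for $N_1$.

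As $\sum_f|\xi_f|\leq F$, every gate now has width between $F$ and $2F$. So all vertices other than the hubs have degree at most $4F+4=2L$. Further, in every canonical orientation, two gates provide at least $2(F+1)=L$ arc-disjoint paths from the hub of a face to the hub of an adjacent face.

Take $M$ copies of this network and identify the copies of $h_{f_0}$ to one hub $h$. Add a hub $a$, with $L$ arcs from $a$ to $h$ and $L+M\eta_1$ arcs from $h$ to $a$. Then $h$ has excess 0. The result is planar because it consists of planar graphs sharing only the vertex $h$, and it is an $L$-network of the stated size.
\end{proof}

\subsection{Conclusion}\label{conc}

We can now prove the four theorems. Both UBWBO and UBBBO are in NP, since local connectivities can be computed in polynomial time.

\begin{proof}[Proof of Theorem \ref{degree}]
The polynomial case is Proposition \ref{poly}. For the hardness, let $H_0$ be a planar constraint graph and let $G$ be the underlying graph of the open expansion of the network $N_1$ from Lemma \ref{planar2}. Then $G$ is planar and has maximum degree 4. By Lemma \ref{forced}(a), all its well-balanced orientations are best-balanced. Set $\ell(w)=1$ if $w$ is the last vertex of an inward spoke and $\ell(w)=2$ otherwise. Every orientation $G(O)$ is $\ell$-bounded, and each ring vertex $w$ has out-degree exactly $\ell(w)$ in it.

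If $\tau(H_1)=0$, then $G$ has an $\ell$-bounded well-balanced orientation by Corollary \ref{yes}. Conversely, let $\vec G$ be such an orientation. No ring vertex has a larger excess in $\vec G$ than in the orientations $G(O)$. As the excesses sum to 0, we obtain $\ex_{\vec G}(K)\geq\eta$, so $\tau(H_1)=0$ by Lemma \ref{count}.

Finally, subdivide each edge once and give the new vertices the bound 2. By Proposition \ref{subdiv}, this yields an equivalent instance whose graph is simple. The theorem follows from Proposition \ref{cg}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
If $\Delta\leq2k$, the answer is always yes by Theorem \ref{nw}. If $k\leq1$, the answer is no whenever $\lambda_G(u,v)\geq4$ for some $u,v$, and otherwise Proposition \ref{poly} applies.

For $k\geq2$, take the simple instance $(G,\ell)$ from the previous proof. In every well-balanced orientation of $G$, all out-degrees are at most 2. Attach $k-1$ triangles at each vertex $w$ with $\ell(w)=1$. These vertices had degree 3, so we obtain a simple planar graph of maximum degree $2k+1$. By Proposition \ref{subdiv}, it has a well-balanced (best-balanced) orientation with all out-degrees at most $k$ if and only if $G$ has an $\ell$-bounded one.
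\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $H$ be a constraint graph. Take a network over $H$ with all widths equal to 0 and two hubs $h$ and $a$, in which all sources and terminals are attached to $h$, and which has two arcs from $a$ to $h$ and $\eta+2$ arcs from $h$ to $a$. This is a 2-network in which $h$ has excess 0. Let $G$ be obtained from the underlying graph of its closed expansion by subdividing each edge once. Then $G$ is simple, all vertices except $a$ have degree at most 4, and $n=|V(G)|\leq C|V(H)|$ for an absolute constant $C$.

We apply Proposition \ref{subdiv}. If $\tau(H)=0$, then Corollary \ref{yes} gives $\mu(G)\leq2$. If $\tau(H)\geq\gamma|V(H)|$, then by Corollary \ref{no}, the vertex $a$ has out-degree at least $2+\gamma n/C$ in every well-balanced orientation of $G$. The theorem follows from Proposition \ref{cg}(b) with $c=\gamma/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planargap}]
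Let $H_0$ be a planar constraint graph and let $N$ be the network from Lemma \ref{planarL}. Let $G$ be obtained from the underlying graph of its closed expansion by subdividing each edge once. Then $G$ is simple and planar. Each edge or arc of $N$ accounts for $O(L)$ vertices of $G$, so $n=|V(G)|$ satisfies $M\leq n\leq CMF^3$ for an absolute integer constant $C\geq4$. We choose $M=(CF^3)^{\lceil1/\varepsilon\rceil}$, which is polynomial in the size of $H_0$. Then $n^\varepsilon\geq CF^3\geq L$, and hence $n^{1-\varepsilon}\leq M$.

We apply Proposition \ref{subdiv} again. If $\tau(H_0)=0$, then $\tau(H)=0$ and Corollary \ref{yes} gives $\mu(G)\leq L\leq n^\varepsilon$. Otherwise, $\tau(H)\geq M$ and Corollary \ref{no} gives $\mu(G)\geq L+M\geq n^{1-\varepsilon}$. The theorem follows from Proposition \ref{cg}(a).
\end{proof}

We leave two questions open. First, we do not know whether $n^\varepsilon$ can be replaced by a constant in Theorem \ref{planargap}. Second, UBWBO is hard with a single nontrivial bound, whereas UBBBO is easy in this case: by Theorem \ref{nw} and reversal of all arcs, the answer is yes exactly when $\ell(a)\geq\lfloor d_G(a)/2\rfloor$. We do not know the complexity of UBBBO for a larger fixed number of nontrivial bounds.

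\end{document}
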